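\documentclass[twoside,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\centering\scshape}{\thesection}{0.5em}{}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\pz}{\partial_\zeta}
\newcommand{\bR}{\mathbb R}
\newcommand{\angt}{\langle t\rangle}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\normalsize\bf A SHORT PROOF OF LONG-TIME EXISTENCE FOR THE\\
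3D PRANDTL EQUATIONS IN THE GEVREY-2 CLASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pan and Xu proved that Gevrey-2 data of size $\e$ for the three dimensional Prandtl equations generate solutions which live for a time of order $\e^{-M}$, for every $M$. We give a short, self-contained proof, based on one linear energy inequality and Newton's method in self-similar variables. The proof yields the longer lifespan $\exp(c\e^{-1/2})$ and the decay rate of the heat equation.
\end{abstract}

\section{Introduction}

This paper concerns the lifespan of small solutions of the three dimensional Prandtl equations with zero outflow. Let $x\in\bR^2$ be the tangential variable and $z>0$ the normal one. The tangential velocity $u=(u_1,u_2)$ and the normal velocity $w$ satisfy
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\p_tu+u\cdot\nabla u+w\p_zu=\p_z^2u,\qquad \dv u+\p_zw=0,\\
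&(u,w)|_{z=0}=0,\qquad \lim_{z\to+\infty}u=0,\qquad u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}
Throughout, $\nabla$, $\dv$ and $\Delta$ act in $x$ only. The difficulty of \eqref{prandtl} is that $w=-\int_0^z\dv u$ costs a tangential derivative, which the diffusion does not return.

In two dimensions, monotonicity in $z$ removes this loss; see Oleinik and Samokhin \cite{OS}, and \cite{AWXY,MW} for energy methods. For general data, local existence was obtained in the analytic class by Sammartino and Caflisch \cite{SC}, and in the Gevrey-2 class by Dietert and G\'erard-Varet \cite{DGV}. The index $2$ matches the instability found by G\'erard-Varet and Dormy \cite{GVD}. For small analytic data, long-time, almost global and global existence were proved in \cite{ZZ}, \cite{IV} and \cite{PZ} respectively. Wang, Wang and Zhang \cite{WWZ} carried the global result over to Gevrey-2 data.

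In three dimensions, Lin and Zhang \cite{LZ} proved almost global existence for small analytic data, and Li, Masmoudi and Yang \cite{LMY} proved local well-posedness in the Gevrey-2 class. Pan and Xu \cite{PX} then showed that the lifespan of Gevrey-2 solutions of size $\e$ exceeds every power of $1/\e$. Their proof continues the local solution of \cite{LMY} by a bootstrap which couples high and low order norms of the velocity, of six auxiliary functions and of four good unknowns. Our aim is a shorter proof of their theorem. We use their spaces.

\begin{definition}
Let $\angt=1+t$, $\tau>0$, $0<\nu\le1$ and $\theta_\nu=\exp\big(\nu z^2/(8\angt)\big)$. Set
\[
\|f\|_{G^2_{\tau,\nu}}^2=\sum_{j\ge0}\frac{\tau^{2(j+1)}}{(j!)^4}\sup_{|\alpha|=j}\|\theta_\nu\p_x^\alpha f\|_{L^2(\bR^3_+)}^2 .
\]
A solution of \eqref{prandtl} on $[0,T]$ is called a \emph{Gevrey-2 solution} if $\sum_{k=0}^3\|\p_z^ku(t)\|_{G^2_{\tau,\nu}}$ is bounded on $[0,T]$ for some such $\tau$ and $\nu$.
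\end{definition}

The data are assumed to be compatible and small:
\begin{equation}\label{data}
u_0|_{z=0}=\p_z^2u_0|_{z=0}=0,\qquad \sum_{k=0}^3\|\p_z^ku_0\|_{G^2_{2\tau_0,1}}\le\e .
\end{equation}

\begin{theorem}[Pan and Xu {\cite[Theorem 1.2]{PX}}]\label{th0}
Given $M\ge2$ and $\tau_0>0$, there are positive constants $c_{\tau_0,M}$, $C_{\tau_0,M}$ and $\e_0$ with the following property. If \eqref{data} holds with $0<\e\le\e_0$, then \eqref{prandtl} has a unique Gevrey-2 solution on $[0,c_{\tau_0,M}\e^{-M}]$. It is smooth for $t>0$, and
\begin{equation}\label{decay0}
\sum_{k=0}^3\angt^{\frac{k-1}2}\|\p_z^ku(t)\|_{G^2_{\tau_0/2,\,1/2}}\le C_{\tau_0,M}\angt^{-\frac{10M-1}{8M}} .
\end{equation}
\end{theorem}

The proof has three ingredients.
\begin{itemize}
\item \emph{Self-similar variables.} They make \eqref{prandtl} autonomous and turn decay into boundedness, so no good unknowns are needed for the decay. The Gaussian weight and its Poincar\'e inequality are familiar from \cite{ZZ,IV,PZ}; for the self-similar setting see Escobedo and Kavian \cite{EK}.

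\item \emph{An exact reduction of the linearized equation.} We write its solution in terms of two auxiliary functions, whose equations lose half a derivative each. This cancellation and the balance of half derivatives are due to Li, Masmoudi and Yang \cite{LMY}, who built on \cite{DGV}; the substitution also has the form of Alinhac's good unknown \cite{Al}. We apply it to the linearized operator, rather than to the derivatives of a solution, and obtain the identity \eqref{identity}.

\item \emph{Newton's method with a shrinking radius.} This classical device (see Nirenberg \cite{Ni}, and \cite{AWXY} for a Nash--Moser scheme in the monotone case) tolerates the loss of any fixed number of tangential derivatives. Sharp derivative counting is therefore confined to one linear inequality, whose coefficients may be taken more regular than its unknowns. A tangential viscosity, as in \cite{MW}, makes each linear problem parabolic. It also lets us deduce uniqueness from the same inequality.
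\end{itemize}
No result on the Prandtl equations, local existence included, is used. Apart from elementary functional analysis, we quote only Schauder regularity for the one dimensional heat equation, and only to see that the solution is $C^\infty$.

\section{Notations and a sharper form of the main theorem}

\subsection{Notations}

Put
\begin{equation}\label{selfsim}
s=\ln\angt,\qquad \zeta=z\angt^{-1/2},\qquad u(t,x,z)=\angt^{-1}U(s,x,\zeta),
\end{equation}
and
\[
If=\int_0^\zeta f\,d\zeta',\qquad A=-\pz^2-\frac\zeta2\pz,\qquad B(U,f)=U\cdot\nabla f-(I\dv U)\,\pz f .
\]
Then \eqref{prandtl} becomes
\begin{equation}\label{profile}
P(U):=\p_sU+(A-1)U+B(U,U)=0,\qquad U|_{\zeta=0}=0,\qquad U|_{s=0}=u_0 .
\end{equation}
Decay at infinity will be built into the function spaces. Since $P$ is quadratic,
\begin{equation}\label{taylor}
\begin{aligned}
P(U+V)&=P(U)+P'(U)V+B(V,V),\\
P'(U)V&:=\p_sV+(A-1)V+B(U,V)+B(V,U).
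\end{aligned}
\end{equation}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $H=L^2(\bR^3_+,e^{\zeta^2/4}dx\,d\zeta)$, and let $H^k$ consist of those $f$ with $\pz^jf\in H$ for $j\le k$. Let $\Lambda=(1-\Delta)^{1/4}$, with symbol $\ell(\xi)=(1+|\xi|^2)^{1/4}$. Thus \emph{one tangential derivative counts as two powers of $\Lambda$}.

Given $\rho,\kappa,S>0$ with $\kappa S\le\rho$, we define for $0\le s\le S$
\begin{gather*}
E_m=\Lambda^me^{(\rho-\kappa s)\Lambda},\qquad \|f\|_m=\|E_mf\|,\qquad \langle f,g\rangle_m=\langle E_mf,E_mg\rangle,\\
\|f\|_{m,k}=\sum_{j\le k}\|\pz^jf\|_m,\qquad [f]_{\rho,k}=\esssup_{0\le s\le S}\|f(s)\|_{15,k}.
\end{gather*}
Linear problems will be solved in the space
\[
\cW_m=\Big\{f:\ f|_{s=0}=0,\quad \int_0^S\big(\|\p_sf\|_m^2+\|f\|_{m,2}^2+\|f\|_{m+4}^2\big)ds<\infty\Big\}.
\]
Constants $C$ may depend on the indices $m,k$, on $\tau_0$ and on an upper bound for $\rho$. They never depend on $\kappa$, $S$, $\e$, or the parameters $N$, $\mu$, $n$ below. Derivatives can be traded for radius by
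\begin{equation}\label{trade}
\ell^{\,j}e^{-\delta\ell}\le j!\,\delta^{-j}\qquad(\delta>0,\ j\in\mathbb N).
\end{equation}

To compare with the norms of the introduction, let
$|f|_\tau^2=\sum_j\tau^{2(j+1)}(j!)^{-4}\sup_{|\alpha|=j}\|\p_x^\alpha f\|^2$. Then
\begin{equation}\label{compare}
\begin{gathered}
\|\p_z^ku(t)\|_{G^2_{\tau,1}}=\angt^{-\frac34-\frac k2}\,|\pz^kU(s)|_\tau,\\
c_\tau\|e^{\sqrt{2\tau}\,\Lambda}f\|\le|f|_\tau\le\tau\|e^{2\sqrt\tau\,\Lambda}f\|
\end{gathered}
\end{equation}
with $c_\tau>0$. The equality is the change of variables \eqref{selfsim}. The upper bound follows from Plancherel's theorem and $\sum_j(y^j/j!)^4\le e^{4y}$, with $y=\sqrt{\tau|\xi|}$. For the lower bound use $\frac12(\xi_1^{2j}+\xi_2^{2j})\ge2^{-j}|\xi|^{2j}$, the bound $\ell\le1+|\xi|^{1/2}$, and H\"older's inequality in the form $e^{4y}\le C\sum_j2^j(y^j/j!)^4$, with $y=\sqrt{\tau|\xi|/2}$.

\subsection{The sharper statement}

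\begin{theorem}\label{th1}
\emph{(i)} Given $\tau_0>0$, there are $c,C,\e_0>0$ such that, if \eqref{data} holds with $0<\e\le\e_0$, then \eqref{prandtl} has a solution for $0\le t\le e^{c/\sqrt\e}-1$. It is smooth for $t>0$, and
\begin{equation}\label{decay1}
\|\p_z^ku(t)\|_{G^2_{\tau_0/2,\,1}}\le C\e\angt^{-\frac34-\frac k2},\qquad 0\le k\le3 .
\end{equation}
\emph{(ii)} Two Gevrey-2 solutions on $[0,T]$ with the same data coincide, whatever their size.
\end{theorem}

Part (i) is an almost global existence statement, which the method of \cite{PX} does not reach; see Remark 2.3 there. Our argument gives up a fixed part of the Gevrey radius already at $t=0$, as Theorem \ref{th0} permits. It does not pass through the intermediate estimates of \cite[Theorem 2.2]{PX}, in which the radius starts from that of the data.

\begin{proof}[Proof of Theorem \ref{th0} from Theorem \ref{th1}]
For $\e\le1$ and $j=\lceil2M\rceil$ we have $e^{c/\sqrt\e}-1\ge(c^j/j!)\,\e^{-M}$. Since $\theta_{1/2}\le\theta_1$, the left side of \eqref{decay0} is at most $C\e\angt^{-5/4}$ by \eqref{decay1}, and $\frac54>\frac{10M-1}{8M}$.
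\end{proof}

\section{Newton iteration: proof of Theorem \ref{th1}}

We state the linear estimate in Section \ref{s31} and derive Theorem \ref{th1} from it in Section \ref{s32}. Section \ref{s33} contains three elementary lemmas, which depend on nothing else in the paper. The linear estimate is proved in Sections \ref{s4} and \ref{s5}.

\subsection{The linear estimate}\label{s31}

\begin{proposition}\label{linear}
There is $C_0\ge1$, depending only on an upper bound for $\rho$, such that the following holds. Suppose that $U$ and $F$ vanish at $\zeta=0$, that $[F]_{\rho,2}<\infty$, and that
\begin{equation}\label{hyp}
[U]_{\rho,3}+[P(U)]_{\rho,2}\le N,\qquad \kappa\ge C_0(N^{1/2}+N^2).
\end{equation}
Then for every $\mu>0$ the problem
\begin{equation}\label{lin}
P'(U)V+\mu\Lambda^4V=F,\qquad V|_{\zeta=0}=0,
\end{equation}
has exactly one solution $V\in\cW_3$, and
\begin{equation}\label{linest}
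\sup_{0\le s\le S}\|V\|_{3,3}\le C(1+N)^3(1+\kappa^{-3/2})\,[F]_{\rho,2}.
\end{equation}
\end{proposition}

\subsection{Existence and uniqueness}\label{s32}

\noindent\textbf{Existence.} Put $a=\sqrt{\tau_0}/6$ and $\rho_n=(10+2^{-n})a$. By \eqref{data} and \eqref{compare}, $e^{12a\Lambda}u_0$ has norm at most $C\e$ in $H^3$, and $u_0=Au_0=0$ at $\zeta=0$. Let $A_D$ be $A$ with the Dirichlet condition. By Lemma \ref{lemA} below, $A_D\ge1$ and $u_0\in\Dom(A_D^{3/2})$, whose norm is equivalent to that of $H^3$. Hence, by \eqref{trade},
\[
V_0=e^{-s(A_D-1)}u_0\qquad\text{satisfies}\qquad[\Lambda^4V_0]_{\rho_0,3}\le K\e,
\]
with $K$ depending only on $\tau_0$. Choose
\[
N=3K\e,\qquad \kappa=2C_0\sqrt N,\qquad S=a/\kappa,\qquad b_n=2^{-16n}K\e,
\]
where $\e$ is so small that $N,\kappa\le1$. Set $\mu_0=0$ and $\mu_n=b_n$ for $n\ge1$.

We construct $V_1,V_2,\dots$, vanishing at $s=0$ and at $\zeta=0$, so that with $U_n=V_0+\dots+V_n$,
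\begin{equation}\label{induction}
[\Lambda^4V_n]_{\rho_n,3}\le b_n,\qquad P(U_n)=B(V_n,V_n)-\mu_n\Lambda^4V_n .
\end{equation}
This holds for $n=0$. Assume it up to $n$. Then $P(U_n)$ vanishes at $\zeta=0$, and the product estimate \eqref{prodB} gives
\[
[P(U_n)]_{\rho_n,2}\le Cb_n^2,\qquad [U_n]_{\rho_n,3}\le\sum_jb_j\le2K\e .
\]
So \eqref{hyp} holds for small $\e$. Let $V_{n+1}$ solve \eqref{lin} with $U=U_n$, $F=-P(U_n)$, $\mu=\mu_{n+1}$ and $\rho=\rho_n$. The identity in \eqref{induction} for $n+1$ follows from \eqref{taylor}. By \eqref{linest} and \eqref{trade}, with $j=16$ and $\delta=\rho_n-\rho_{n+1}$,
\[
[\Lambda^4V_{n+1}]_{\rho_{n+1},3}\le C2^{16n}\kappa^{-3/2}b_n^2\le C\e^{1/4}b_n\le b_{n+1},
\]
provided $\e\le\e_0(\tau_0)$. This completes the induction.

The $U_n$ converge in $[\,\cdot\,]_{10a,3}$ to some $U$ with $[U]_{10a,3}\le2K\e$, and $P(U_n)\to0$. Thus $\p_sU_n=P(U_n)-(A-1)U_n-B(U_n,U_n)$ converges in $L^\infty(0,S;H^1)$, and $U$ solves \eqref{profile}. As $U$ is continuous with values in $H$, its bound holds for every $s\in[0,S]$ by weak lower semicontinuity. Finally, $S=c/\sqrt\e$ and $10a-\kappa s\ge9a>\sqrt{2\tau_0}$, so \eqref{compare} gives \eqref{decay1}. Smoothness for $t>0$ is checked in the Appendix.

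\medskip
\noindent\textbf{Uniqueness.} We may take the same $\tau,\nu$ for both solutions. The scaling $u\mapsto\lambda u(\lambda t,x,\sqrt\lambda z)$ preserves the equations, and the choice $\lambda=(1+T)/\nu$ reduces us to $\nu=1$. Let $U^1,U^2$ be the two solutions in the variables \eqref{selfsim}, and let $\rho=\sqrt\tau$. By \eqref{compare} and \eqref{trade}, $\Lambda^me^{\rho\Lambda}U^i$ is bounded in $H^3$ for each $m$ on the whole time interval.

Put $U=\frac12(U^1+U^2)$ and $V=U^1-U^2$. Applying \eqref{taylor} to $U\pm\frac12V$, we find
\[
P'(U)V=0,\qquad P(U)=-\tfrac14B(V,V).
\]
Thus the first condition in \eqref{hyp} holds with some $N$ independent of $\kappa$. Fix $\kappa$ satisfying the second one, and let $S\le\rho/\kappa$. Then $V\in\cW_3$, and for every $\mu>0$ it solves \eqref{lin} with $F=\mu\Lambda^4V$. By the uniqueness part of Proposition \ref{linear}, it obeys \eqref{linest} with this $F$. Letting $\mu\to0$ gives $V=0$ on $[0,S]$. Since \eqref{profile} is autonomous, finitely many repetitions with the same $N$ and $\kappa$ cover the whole interval. \qed

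\subsection{Preliminary lemmas}\label{s33}

The first lemma collects standard facts about $A$.

\begin{lemma}\label{lemA}
For $f\in H^1$ we have $\|f\|^2\le2\|\pz f\|^2$, and $A$ maps $H^{k+2}$ boundedly into $H^k$. On the functions of $H^2$ satisfying the Dirichlet condition at $\zeta=0$, or on those satisfying the Neumann condition, $A$ is self-adjoint in $H$ and $\langle Af,f\rangle=\|\pz f\|^2$. The Dirichlet operator satisfies $A_D\ge1$ and
\[
\Dom(A_D^{k/2})=\{f\in H^k:\ A^jf|_{\zeta=0}=0\text{ for }0\le2j<k\},\qquad \|A_D^{k/2}f\|\approx\|f\|_{H^k}.
\]
\end{lemma}

\begin{proof}
If $f\in H^1$ vanishes for large $\zeta$, integration by parts gives $\langle\zeta f,\pz f\rangle=-\frac12\|f\|^2-\frac14\|\zeta f\|^2$, that is,
\begin{equation}\label{gauss}
\|\pz f\|^2=\|(\pz+\tfrac\zeta2)f\|^2+\tfrac12\|f\|^2 .
\end{equation}
By a cutoff, \eqref{gauss} holds for $f\in H$ as soon as one side is finite. This proves the first claim. Next apply \eqref{gauss} to $\pz^{k+1}f$, noting that $(\pz+\frac\zeta2)\pz^{k+1}f=-\pz^k(A+\frac k2)f$. For $f\in H^{k+1}$ we obtain
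\begin{equation}\label{elliptic}
\|f\|_{H^{k+2}}\approx\|Af\|_{H^k}+\|f\|_{H^{k+1}},
\end{equation}
the two sides being finite together. Since $A=-e^{-\zeta^2/4}\pz e^{\zeta^2/4}\pz$, its Dirichlet and Neumann realizations are the self-adjoint operators of the closed form $\|\pz f\|^2$ on $\{f\in H^1:f|_{\zeta=0}=0\}$ and on $H^1$. By \eqref{elliptic} their domains are as stated.

The positive function $\varphi=\zeta e^{-\zeta^2/4}$ satisfies $A\varphi=\varphi$. Hence $\|\pz f\|^2-\|f\|^2=\|\varphi\,\pz(f/\varphi)\|^2\ge0$ for test functions $f$ supported in $\zeta>0$, and so $A_D\ge1$. The last claim holds for $k=0,1$, and follows in general from \eqref{elliptic} by induction.
\end{proof}

The second lemma gives the product and commutator estimates. Estimates of this kind are standard for Gevrey multipliers; compare \cite{LO,WWZ}.

\begin{lemma}\label{lemP}
Let $m\ge3$. If $\phi\in H^1$ or $\phi|_{\zeta=0}=0$, then
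\begin{equation}\label{prod}
\|\phi\psi\|_m\le C\|\pz\phi\|_m\|\psi\|_m .
\end{equation}
Moreover,
\begin{align}
\|B(U,V)\|_{m,k}&\le C\|U\|_{m+2,k+1}\|V\|_{m+2,k+1},\label{prodB}\\
|\langle B(U,f),f\rangle_m|&\le C\|U\|_{m+5,1}\,\|f\|_{m+\frac12}\big(\|f\|_{m+\frac12}+\|\pz f\|_m\big),\label{transport}
\end{align}
where in \eqref{transport} we assume $\|f\|_{m+2}<\infty$.
\end{lemma}

\begin{proof}
Let $e_m$ be the symbol of $E_m$. Write $f^*(\xi)$ for the norm of the tangential Fourier transform $\hat f(\xi,\cdot)$ in $L^2(e^{\zeta^2/4}d\zeta)$. We have $\sup_\zeta|\hat\phi|\le\int_0^\infty|\pz\hat\phi|\,d\zeta\le C(\pz\phi)^*$, so $(\phi\psi)^*$ is bounded by a constant times the convolution of $(\pz\phi)^*$ and $\psi^*$. From $\ell(\xi)\le\ell(\xi-\eta)+\ell(\eta)$ we get
\begin{equation}\label{weight}
e_m(\xi)\le Ce_m(\xi-\eta)e_m(\eta)\big(\ell(\xi-\eta)^{-m}+\ell(\eta)^{-m}\big).
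\end{equation}
As $\ell^{-r}\in L^2(\bR^2)$ for $r>2$, Young's inequality gives \eqref{prod}. Estimate \eqref{prodB} follows from Leibniz' rule and \eqref{prod}, with $\phi=\pz^jU$ or $\phi=\pz^jI\dv U$, $j\le k$.

In \eqref{transport}, the term $(I\dv U)\pz f$ is covered by \eqref{prod}. Integration by parts in $x$ gives
\[
|\langle U\cdot\nabla E_mf,E_mf\rangle|\le\|\dv U\|_{L^\infty}\|f\|_m^2\le C\|\pz U\|_5\|f\|_m^2 .
\]
It remains to treat $E_m(U\cdot\nabla f)-U\cdot\nabla E_mf$. Since $\ell^2$ is $1$-Lipschitz, $|\ell(\xi)-\ell(\eta)|\le|\xi-\eta|/\ell(\eta)$. The mean value theorem in the variable $\ell$, together with \eqref{weight} and $\ell(\eta)\le2\ell(\xi)\ell(\xi-\eta)$, then yields
\[
|e_m(\xi)-e_m(\eta)|\,|\eta|\le Ce_{m+2}(\xi-\eta)\,e_{m+1}(\eta)\le Ce_{m+\frac52}(\xi-\eta)\,e_{m+\frac12}(\eta)\,\ell(\xi)^{\frac12}.
\]
By Young's inequality, the inner product of this commutator with $E_mf$ is at most
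\[
C\|e_{m+\frac52}(\pz U)^*\|_{L^1_\xi}\|f\|_{m+\frac12}^2\le C\|\pz U\|_{m+5}\|f\|_{m+\frac12}^2 .\qedhere
\]
\end{proof}

The third lemma is $L^2$ maximal regularity for the heat equation.

\begin{lemma}\label{lemH}
Let $\mu>0$ and $\int_0^S\|\Phi\|_m^2ds<\infty$. Let $\cB(s)$ be linear operators, measurable in $s$, with $\|\cB f\|_m\le C_{\cB}(\|f\|_{m,1}+\|f\|_{m+2})$. Then the system
\[
(\p_s+A+\mu\Lambda^4)f=\cB f+\Phi,
\]
with a homogeneous Dirichlet or Neumann condition on each component, has a unique solution in $\cW_m$. If $\cB=0$ and the conditions are of Dirichlet type, then for $k=0,1,2$,
\begin{equation}\label{maxreg}
\sup_{0\le s\le S}\|f\|_{m,k+1}^2+\int_0^S\|f\|_{m,k+2}^2ds\le C\int_0^S\|\Phi\|_{m,k}^2ds,
\end{equation}
provided that $\Phi|_{\zeta=0}=0$ when $k\ge1$.
\end{lemma}

\begin{proof}
For $X=E_mf$ the system reads $\p_sX+\cA X=E_m(\cB f+\Phi)$, where $\cA=A+\kappa\Lambda+\mu\Lambda^4$. The operators $A$ and $\kappa\Lambda+\mu\Lambda^4$ are nonnegative and act in different variables. So $\cA$ is self-adjoint on the intersection of their domains, and $\|A^rX\|\le\|\cA^rX\|$ for $r\ge0$. If $\cB=0$, Duhamel's formula and the spectral theorem give a unique solution, and pairing with $\cA X$ gives
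\begin{equation}\label{abstract}
\|\cA^{1/2}X(s)\|^2+\int_0^s\|\cA X\|^2\le\int_0^s\|\Phi\|_m^2 .
\end{equation}
The same bound for $A_D^{k/2}X$ is \eqref{maxreg}, by Lemma \ref{lemA}. In general $\|\cB f\|_m\le C_{\cB,\mu}\|\cA^{1/2}X\|$, so \eqref{abstract} gives existence by Picard iteration and uniqueness by Gronwall's lemma.
\end{proof}

\section{Estimates of the auxiliary functions}\label{s4}

In this section and the next we assume the hypotheses of Proposition \ref{linear}.

\subsection{Derivation of the equations}

Write
\[
\Omega=\pz U,\quad d=\dv U,\quad R=P(U),\quad L=\p_s+A+B(U,\cdot),\quad L_\mu=L+\mu\Lambda^4 .
\]
We look for the solution of \eqref{lin} in the form
\begin{equation}\label{ansatz}
V=g+(Ih)\,\Omega,
\end{equation}
where the scalar $h$ and the vector $g$ solve
\begin{equation}\label{system}
\left\{
\begin{aligned}
&L_\mu h=\dv g, &&\pz h|_{\zeta=0}=0,\\
&(L_\mu-1)g=F+Q_1+\mu Q_2,\qquad &&g|_{\zeta=0}=0,
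\end{aligned}
\right.
\end{equation}
with
\[
Q_1=-g\cdot\nabla U+2h\,\pz\Omega-(Ih)\,\pz R,\qquad Q_2=2(\nabla Ih)\cdot\nabla\Omega+(Ih)\,\Delta\Omega .
\]
The point is that $Q_1$ contains no derivative of $h$ or $g$. By \eqref{prod} and \eqref{hyp},
\begin{equation}\label{Q}
\|Q_1\|_m\le CN(\|g\|_m+\|h\|_m),\qquad \|Q_2\|_m\le CN\|h\|_{m+2}\qquad(3\le m\le10).
\end{equation}
Likewise $\|B(U,f)\|_m\le CN(\|f\|_{m,1}+\|f\|_{m+2})$ for these $m$. Hence Lemma \ref{lemH} provides a solution $(h,g)\in\cW_{10}$ of \eqref{system}.

\begin{lemma}\label{lemI}
The function \eqref{ansatz} belongs to $\cW_{10}$ and solves \eqref{lin}.
\end{lemma}

\begin{proof}
The function $\p_s\Omega=\pz\big(R-(A-1)U-B(U,U)\big)$ is bounded in $\|\cdot\|_{10}$. So $V\in\cW_{10}$ by Leibniz' rule and \eqref{prod}, and clearly $V|_{\zeta=0}=0$.

Put $f=Ih$. We use the commutation rule
\[
\pz L\phi=(L-\tfrac12-d)\,\pz\phi+\Omega\cdot\nabla\phi
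\]
twice. Since $R=(L-1)U$, the choice $\phi=U$ gives
\begin{equation}\label{id1}
(L-\tfrac32-d)\,\Omega+\Omega\cdot\nabla U=\pz R .
\end{equation}
The choice $\phi=f$ gives $\pz(L+\frac12+d)f=Lh+\dv(f\Omega)$. At $\zeta=0$ we have $(L+\frac12+d)f=-\pz h=0$, and therefore
\begin{equation}\label{id2}
(L+\tfrac12+d)f-I\dv(f\Omega)=I(Lh).
\end{equation}
Now $P'(U)\phi=(L-1)\phi+\phi\cdot\nabla U-\Omega\,I\dv\phi$ and $L(f\Omega)=fL\Omega+\Omega Lf-2h\,\pz\Omega$. Adding $f$ times \eqref{id1} to $\Omega$ times \eqref{id2}, we obtain
\[
P'(U)(f\Omega)=\Omega\,I(Lh)+f\,\pz R-2h\,\pz\Omega .
\]
Since $\Lambda^4=1-\Delta$, we also have $\Lambda^4(f\Omega)=\Omega\,I(\Lambda^4h)-Q_2$. Altogether,
\begin{equation}\label{identity}
\big(P'(U)+\mu\Lambda^4\big)(g+f\Omega)=(L_\mu-1)g-Q_1-\mu Q_2+\Omega\,I\big(L_\mu h-\dv g\big).
\end{equation}
By \eqref{system}, the right side equals $F$.
\end{proof}

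\subsection{The energy estimate}

We measure $g$ with half a derivative more than $h$. Set
\[
\cE_r^2=\kappa^2\|h\|_{9+r}^2+\|g\|_{10+r}^2,\qquad Y=\cE_{1/2},\qquad Z^2=\kappa^2\|\pz h\|_9^2+\|\pz g\|_{10}^2 .
\]

\begin{lemma}\label{lemE}
If $C_0$ is large enough, then $\displaystyle\int_0^SZ^2ds\le C(1+\kappa^{-3})[F]_{\rho,2}^2$.
\end{lemma}

\begin{proof}
Pair the first equation of \eqref{system} with $\kappa^2h$ in $\langle\cdot,\cdot\rangle_9$ and the second with $g$ in $\langle\cdot,\cdot\rangle_{10}$. Using $\p_sE_m=-\kappa\Lambda E_m$ and \eqref{transport}, we get
\begin{multline*}
\frac12\frac{d}{ds}\cE_0^2+\kappa Y^2+\big(Z^2-\|g\|_{10}^2\big)+\mu\cE_2^2\\
\le CNY(Y+Z)+\kappa^2\langle\dv g,h\rangle_9+\langle Q_1+\mu Q_2+F,g\rangle_{10}.
\end{multline*}
By the Cauchy--Schwarz inequality and \eqref{Q},
\begin{align*}
\kappa^2\langle\dv g,h\rangle_9&\le\kappa^2\|g\|_{21/2}\|h\|_{19/2}\le\tfrac\kappa2Y^2,\\
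\langle Q_1,g\rangle_{10}&\le\|Q_1\|_{19/2}\|g\|_{21/2}\le CN(1+\kappa^{-1})Y^2,\\
\langle Q_2,g\rangle_{10}&\le\|Q_2\|_9\|g\|_{11}\le CN\kappa^{-1}\cE_2^2,\\
\langle F,g\rangle_{10}&\le\tfrac\kappa8Y^2+\tfrac2\kappa\|F\|_{10}^2 .
\end{align*}
Let $\sigma=\frac14\min\{1,\kappa\}$. Since $A_D\ge1$, the quantity $Z^2-\|g\|_{10}^2$ is nonnegative, and so
\[
Z^2-\|g\|_{10}^2\ge\sigma\big(Z^2-\|g\|_{10}^2\big)\ge\sigma Z^2-\tfrac\kappa4Y^2 .
\]
The second condition in \eqref{hyp} implies $N\le\kappa/C_0$, $N\le\kappa^2/C_0$ and $N^2\le4\sigma\kappa/C_0$. For large $C_0$, the terms containing $N$ therefore add up to at most $\frac\kappa8Y^2+\frac\sigma2Z^2+\mu\cE_2^2$. What remains is
\[
\frac d{ds}\cE_0^2+\sigma Z^2\le\frac4\kappa\|F\|_{10}^2 .
\]
Integrate over $[0,S]$, using $\cE_0(0)=0$ and $S\le\rho/\kappa$.
\end{proof}

\section{Estimates of the unknown $V$}\label{s5}

\begin{proof}[Proof of Proposition \ref{linear}]
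Write \eqref{lin} as
\begin{equation}\label{heat}
(\p_s+A+\mu\Lambda^4)V=\Phi,\qquad \Phi=F+V-B(U,V)-B(V,U).
\end{equation}
By \eqref{prod}, $\|\Phi-F\|_3\le C(1+N)(\|V\|_{3,1}+\|V\|_5)$. So Lemma \ref{lemH} shows that \eqref{lin} has exactly one solution in $\cW_3$. By Lemma \ref{lemI} this solution is \eqref{ansatz}, and it lies in $\cW_{10}$.

Put $J_k=\big(\int_0^S\|V\|_{9-2k,\,k+1}^2ds\big)^{1/2}$. By \eqref{prod}, the first inequality of Lemma \ref{lemA} and $N\le\kappa$,
\[
\|V\|_{9,1}\le\|g\|_{9,1}+CN\|h\|_9\le CZ .
\]
Lemma \ref{lemE} thus gives $J_0\le C(1+\kappa^{-3/2})[F]_{\rho,2}$.

We now gain normal derivatives one at a time, each at the price of one tangential derivative. Let $k\in\{0,1,2\}$ and suppose $J_k<\infty$. By \eqref{prodB},
\[
\|\Phi\|_{7-2k,\,k}\le[F]_{\rho,2}+C(1+N)\|V\|_{9-2k,\,k+1}.
\]
If $k\ge1$, then $\Phi$ vanishes at $\zeta=0$ because $F$, $U$ and $V$ do. Applying \eqref{maxreg} to \eqref{heat} with $m=7-2k$, we find
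\[
\sup_{0\le s\le S}\|V\|_{7-2k,\,k+1}+J_{k+1}\le C\sqrt S\,[F]_{\rho,2}+C(1+N)J_k .
\]
Since $\sqrt S\le C\kappa^{-1/2}$, the cases $k=0,1,2$ in turn give \eqref{linest}.
\end{proof}

\appendix
\section{Appendix: smoothness for positive time}

Let $u$ be the solution on $[0,T]$ constructed in Section \ref{s32}. For non-integer $\beta>0$, let $\mathcal C^\beta$ consist of the functions of $(t,z)$ which belong to the parabolic H\"older space $C^{\beta/2,\beta}$ on compact subsets of $(0,T]\times[0,\infty)$. We use local Schauder regularity \cite[Chapter IV]{LSU}: a bounded continuous solution of $\p_t\phi-\p_z^2\phi=\Phi\in\mathcal C^\beta$ with $\phi|_{z=0}=0$ belongs to $\mathcal C^{\beta+2}$, with local bounds in terms of $\sup|\phi|$ and the local norms of $\Phi$.

For fixed $x$, the function $\phi_\alpha=\p_x^\alpha u$ solves such a problem, with $\Phi_\alpha=-\p_x^\alpha(u\cdot\nabla u+w\p_zu)$. By \eqref{decay1}, the equation and Sobolev embedding in $x$, each $\phi_\alpha$ is bounded in the usual Sobolev space $H^3(\bR_+)$ and Lipschitz in $t$ with values in $H^1(\bR_+)$, uniformly in $x$. Hence $\phi_\alpha$ and $\p_z\phi_\alpha$ are Lipschitz in $z$ and $\frac12$-H\"older in $t$, so all $\Phi_\alpha$ lie in $\mathcal C^{1/2}$.

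If all $\Phi_\alpha$ lie in $\mathcal C^\beta$, then all $\phi_\alpha$ lie in $\mathcal C^{\beta+2}$. As $w=-\int_0^z\dv u$ and $\Phi_\alpha$ contains only one $z$-derivative, all $\Phi_\alpha$ then lie in $\mathcal C^{\beta+1}$, again uniformly in $x$. By induction every derivative of $u$ is locally bounded, so $u$ and $w$ are $C^\infty$ on $(0,T]\times\bR^2\times[0,\infty)$. \qed

\end{document}
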